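\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{{\bf C}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bW}{{\bf W}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\tht}{\theta}
\newcommand{\Ret}{{\rm Re}\,}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{$\quad\square$\medskip}

\title{Large Singular Values of Toeplitz Matrices\\ with Fisher-Hartwig Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

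\begin{document}
\maketitle

\begin{abstract}
We show that the $k$th singular value of an $n\times n$ Toeplitz matrix with an unbounded
Fisher-Hartwig symbol is asymptotically equal to the $k$th singular value of a direct sum of integral
operators whenever $k/n\to0$. The number and the positions of the singularities are arbitrary, and the
case $k=1$ is a conjecture of B\"ottcher and Virtanen. If the regular part of the symbol satisfies a
H\"older condition of order $\de\le1$ at the singularities, the relative error is $O((k/n)^\de)$
uniformly in $1\le k\le n$, and this is optimal for all $\de$, $k$, and $n$. We also find the asymptotics of
all unitarily invariant norms and the second term in the asymptotics of the spectral norm.
\end{abstract}

\section{Introduction}\label{S1}

For a function $a\in L^1(\bT)$ with Fourier coefficients $a_k$, let $T_n(a)=(a_{j-k})_{j,k=0}^{n-1}$.
We write $s_1(A)\ge s_2(A)\ge\ldots$ for the singular values of a compact operator $A$, so that
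$s_1(A)=\|A\|$. This paper is about the large singular values of $T_n(a)$ for the symbols
\begin{equation}\label{FH}
a(t)=b(t)\prod_{r=1}^R|t-t_r|^{-2\al_r}\varphi_{\be_r,t_r}(t),\qquad
\varphi_{\be,\tau}(t)=\exp(i\be\arg(-t/\tau)).
\end{equation}
Here $t_1,\ldots,t_R$ are distinct points of $\bT$, $0<\Ret\al_r<1/2$, $\be_r\in\bC$, and
$\arg$ has values in $(-\pi,\pi]$. We always assume that $b\in L^\infty(\bT)$, that each $t_r$ is a
Lebesgue point of $b$, and that $b(t_r)\ne0$. Fisher-Hartwig factors with $\Ret\al\le0$ at further
points are bounded and may be included in $b$. Put
\[\ga_r=2\,\Ret\al_r,\qquad \ga=\max_r\ga_r,\qquad
c_r=b(t_r)\prod_{j\ne r}|t_r-t_j|^{-2\al_j}\varphi_{\be_j,t_j}(t_r).\]
Let $K_r$ be the integral operator on $L^2(0,1)$ whose kernel is
\[C_r^\pm|x-y|^{2\al_r-1}\quad\mbox{for}\quad\pm(x-y)>0,\qquad
C_r^\pm=\Gamma(1-2\al_r)\,\frac{\sin\pi(\al_r\mp\be_r)}{\pi},\]
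and define
\[\mu_k(n)=s_k\big(c_1n^{2\al_1}K_1\oplus\ldots\oplus c_Rn^{2\al_R}K_R\big).\]

Our main result (Theorem \ref{Main}) implies that if $b(t)-b(t_r)=O(|t-t_r|^\de)$ for all $r$ with some
$\de\in(0,1]$, then
\begin{equation}\label{rate}
\left|\frac{s_k(T_n(a))}{\mu_k(n)}-1\right|\le C\left(\frac kn\right)^{\de}\quad\mbox{for all}\quad1\le k\le n.
\end{equation}
The theorem also covers more general moduli of continuity. For every $\de$ there is a symbol for which
the reverse inequality, with another positive constant, holds for all $k$ and $n$. Without any
smoothness assumption we prove that $s_k(T_n(a))\sim\mu_k(n)$ as $k/n\to0$ (Theorem \ref{Leb}), where
$\sim$ indicates that the quotient tends to $1$. In particular,
\begin{equation}\label{conj}
\|T_n(a)\|\sim\max_{\ga_r=\ga}|c_r|\,\|K_r\|\,n^{\ga}.
\end{equation}
If $\de=1$, the difference of the two sides of (\ref{conj}) is $O(n^{\ga-1})$ and thus tends to zero.
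Section \ref{S5} gives the asymptotics of all unitarily invariant norms, and Section \ref{S6}
identifies the term of order $n^{\ga-1}$ in (\ref{conj}).

B\"ottcher and Virtanen \cite{BV} proved (\ref{conj}), without an error estimate, when only one $\ga_r$
equals $\ga$ and when all quotients $t_r/t_j$ are roots of unity. The general case is their
Conjecture 4.1. (The conjecture is printed with $b(t_r)$ in place of $c_r$, but their proof of the special
cases shows that $c_r$ is meant.) For positive definite matrices with one singularity, the
leading term of the $k$th eigenvalue with fixed $k$ was obtained by Merlev\`ede, Najim, and Tian \cite{MNT} and
by Tian \cite{Tian}, who also admit slowly varying factors. Rambour \cite{Ram} treats products of Toeplitz matrices
with one dominant singularity. Estimates that are uniform in the index were recently given by
Wszo{\l}a \cite{Wsz} for the bounded symbols $|t-1|^{\al}$, $0<\al<2$. Schatten norms and other unitarily
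invariant norms are the subject of \cite{Bo} and \cite{VJ}. We did not have access to these two
papers, and they may overlap with the norm formulas (\ref{conj}) and Corollary \ref{Schatten}.
We know of no earlier result of the type (\ref{rate}).

As in \cite{BV}, we use Widom's device of regarding vectors as step functions. However, convergence in the
operator norm cannot give (\ref{rate}) even for $k=\de=1$, because the distance from $K_r$ to the operators of
rank $n$ is of order $n^{-\ga_r}$. Instead we show that the leading singular vectors are concentrated near
the points $t_r$, and we compare the two operators on these vectors only. The
neighborhoods of size $k/n$ of the singularities are handled by relative perturbation theory.

Positive symbols with several singularities are the spectral densities of time series with seasonal
long memory. For the simplest of them, $a(t)=|t-e^{i\tht_0}|^{-2\al}|t-e^{-i\tht_0}|^{-2\al}$ with
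$0<\tht_0<\pi$, Corollary \ref{Pos} shows that the largest eigenvalue of the covariance matrix is
\[\|K_1\|\left(\frac{n}{2\sin\tht_0}\right)^{2\al}
\left(1+\frac{2\al}{n}\,\frac{|\sin n\tht_0|}{\sin\tht_0}+o\Big(\frac1n\Big)\right).\]

\section{Symbols of Power Growth}\label{S2}

The letters $C$ and $c$ denote positive constants that never depend on $n$, $k$, or the length $L$
below, and $x\asymp y$ means $cy\le x\le Cy$. We put $\hat f(\xi)=\int f(x)e^{ix\xi}dx$. Integrals and
norms on $\bT$ and on the $\xi$-axis are taken with respect to $d\tht/2\pi$ and $d\xi/2\pi$. We identify
$\bC^n$ with the space $\cP_n$ of polynomials of degree less than $n$. For
$g\in L^1(\bR)+L^\infty(\bR)$, the operator $W_L(g)$ on $L^2(0,L)$ is defined by
\[(W_L(g)f_1,f_2)=\int g\,\hat f_1\,\overline{\hat f_2}.\]
It is compact if $g$ vanishes at infinity, which will always be the case.

On the circle, let $L=n$ and let $P$ be the projection onto $\cP_n$. On the line, let
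$P\hat f=(\chi_{(0,L)}f)^\wedge$. Then $T_n(g)$ and, after Fourier transformation, $W_L(g)$
both act by $f\mapsto P(gf)$. In this section we identify functions on $(0,L)$ with their Fourier
transforms. Either operator $T$ has norm at most $\|g\|_\infty$ and, being an integral of
rank one operators, trace norm at most $L\|g\|_1$. Hence
\begin{equation}\label{split}
s_k(T)\le\la+\frac Lk\int_{|g|>\la}|g|\qquad(\la>0).
\end{equation}
On $\bT$, let $d(t)$ be the minimum of $1$ and the arc distance from $t$ to $\{t_1,\ldots,t_R\}$.
On $\bR$, let $d(\xi)=\min(1,|\xi|)$. It follows from (\ref{split}) that
\begin{equation}\label{upper}
|g|\le C_0d^{-\ga}\quad\Longrightarrow\quad s_k(T)\le C(L/k)^\ga\quad(1\le k\le L).
\end{equation}

The step function $\sum p_j\chi_{(j,j+1)}$ associated with $p=\sum p_jt^j$ has the Fourier transform
$h(\xi)p(e^{i\xi})$, where $h(\xi)=(e^{i\xi}-1)/(i\xi)$ and $\sum_{l\in\bZ}|h(\xi+2\pi l)|^2=1$.
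Therefore the compression of $W_n(g)$ to the step functions is $T_n(\tilde g)$, where
\begin{equation}\label{tilde}
\tilde g(e^{i\tht})=\sum_{l\in\bZ}g(\tht+2\pi l)\,|h(\tht+2\pi l)|^2.
\end{equation}
Finally, $\ell_1,\ldots,\ell_R\in\cP_R$ are the Lagrange polynomials for the nodes $t_1,\ldots,t_R$.

\begin{lem}\label{Trunc}
Let $0<s<1/2$ and $1/L\le\eta\le1$. For $g\in L^1(\bT)$ and for $g\in L^1(\bR)+L^2(\bR)$,
\[\|d^sPg\|\le C\eta^s\|Pg\|+C\,\|d^s\min(1,d/\eta)^{1-s}g\|\]
with $C$ independent of $g$ and $\eta$. On the line, the inequality also holds with $|\xi|$ in place of $d$ for
all $\eta\ge1/L$.
\end{lem}

\pf The weight $d^{2s}$ satisfies the $A_2$ condition, so the Riesz projection is bounded on
$L^2(d^{2s})$ \cite{HMW}. As $P$ is a difference of two modulated Riesz projections, it is bounded there
uniformly in $L$. Let $g_0=g\chi_{\{d<\eta\}}$ and $g_1=g-g_0$. Then $\|d^sPg_1\|$ and
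$\eta^s\|Pg_1\|$ are at most $C\|d^sg_1\|$. So it suffices to prove for $p=Pg_0$ that
\begin{equation}\label{goal}
\|d^sp\|\le C\eta^sX,\qquad X:=\|p\|+\eta^{-1}\|dg_0\|.
\end{equation}

On the line, $g_0=\hat F$ with a smooth function $F$ satisfying $\|F\|_{L^2(0,L)}\le X$ and
$\|F'\|\le\eta X$. Each point of $[0,L]$ lies in a subinterval of length $1/\eta$, whence
$|F|\le2\eta^{1/2}X$ on $[0,L]$. Integration by parts gives
\begin{equation}\label{tail}
|\xi|\,|p|\le C\eta^{1/2}X+|q|\quad\mbox{with}\quad\|q\|\le C\eta X.
\end{equation}
Thus the integral of $d^{2s}|p|^2$ over $|\xi|\ge\eta$ is at most
$C\eta^{2s-1}\eta X^2+C\eta^{2s-2}\|q\|^2\le C\eta^{2s}X^2$. The integral over $|\xi|<\eta$ is at most
$\eta^{2s}X^2$, and (\ref{goal}) follows.

On the circle it is enough to prove (\ref{tail}) with $d$ in place of $|\xi|$. We may assume $n\ge2R$,
since otherwise (\ref{goal}) is trivial. Let $w=\prod(t-t_r)$, so that $|w|\asymp d$. Fix $r$ and put
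$z_j=t_r^j(\ell_rg_0)_j$. The polynomial $(t-t_r)\ell_r$ is a constant multiple of $w$, and
$(\ell_rg_0)_j=(\ell_rp)_j$ for $R-1\le j\le n-1$. Hence
\[\sum_{j\in\bZ}|z_j-z_{j-1}|^2\le C\eta^2X^2,\qquad\sum_{j=R-1}^{n-1}|z_j|^2\le CX^2.\]
Every $j\in[0,n-1]$ is within distance $R$ of a block of $\lceil1/(2\eta)\rceil$ consecutive integers in
$[R-1,n-1]$, and so $|z_j|\le C\eta^{1/2}X$. Since $\sum\ell_r=1$, we get $|p_j|\le C\eta^{1/2}X$.
The coefficients of $wp$ with $R\le j\le n-1$ are those of $wg_0$, and the remaining $2R$ coefficients
are $O(\max|p_j|)$. This gives (\ref{tail}).

For the last assertion, note that by dilation we may replace $d$ by $\min(N,|\xi|)$ whenever
$N\ge\eta\ge1/L$, and let $N\to\infty$. \epf

\begin{lem}\label{Conc}
Let $T=T_n(g)$ or $T=W_L(g)$ with $L\ge1$, and suppose $|g|\le C_0d^{-\ga}$. Let $E$ and $F$ be the spans
of the right and of the left singular vectors of $T$ with singular values at least $\la>0$. Then
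\[\int d^{1-\ga}|f|^2\le C\la^{1-1/\ga}\|f\|^2\qquad(f\in E\cup F),\]
where $C$ depends only on $C_0$, $\ga$, and $t_1,\ldots,t_R$.
\end{lem}

\pf Put $s=(1-\ga)/2$ and let $N\le1$ be the maximum of $\|d^sf\|$ over the unit vectors in $E\cup F$.
Let $\eta=A\la^{-1/\ga}$ with a large constant $A$. We must show that $N\le C\eta^s$, and we may assume
$\eta\le1$ and $\la\le\|T\|$. Then $\eta\ge1/L$ by (\ref{upper}). A unit vector $f\in F$ is of the form
$P(gq)$ with $q\in E$ and $\|q\|\le1/\la$. Since $1-s\ge\ga$, we have
$\min(1,d/\eta)^{1-s}|g|\le C_0\eta^{-\ga}$, and Lemma \ref{Trunc} yields
\[\|d^sf\|\le C\eta^s+C\eta^{-\ga}\la^{-1}N=C\eta^s+CA^{-\ga}N.\]
The same holds for $f\in E$, because $T^*$ has the symbol $\bar g$. It remains to choose $A$ so that
$CA^{-\ga}\le1/2$. \epf

Fix $\xi_0\in(0,1)$ such that the arcs $\{t_re^{i\xi}:|\xi|\le\xi_0\}$ are disjoint.

\begin{prop}\label{Transfer}
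Let $a$ be a function on $\bT$ and $g_1,\ldots,g_R$ be functions on $\bR$ vanishing at infinity, all of modulus
at most $C_0d^{-\ga}$. Suppose that, with some $B\ge1$,
\[|a(t_re^{i\xi})-g_r(\xi)|\le B|\xi|^{1-\ga}\qquad(|\xi|\le\xi_0,\ 1\le r\le R),\]
and put $\bW_L=\bigoplus_rW_L(g_r)$. There are constants $C$ and $D$, depending only on $C_0$, $\ga$, $\xi_0$, and
$t_1,\ldots,t_R$, such that for $n>D$, $1\le k\le n$, and $\la>0$,
\begin{align}
s_k(\bW_{n-D})=\la\quad&\Longrightarrow\quad s_k(T_n(a))\ge\la-CB\la^{1-1/\ga},\label{tr1}\\
s_k(T_n(a))=\la\quad&\Longrightarrow\quad s_k(\bW_{n+D})\ge\la-CB\la^{1-1/\ga}.\label{tr2}
\end{align}
\end{prop}

\pf The polynomials $\psi_r(t)=\ell_r(t)(1-\ell_r'(t_r)(t-t_r))$ satisfy $\psi_r(t_j)=\de_{rj}$ and
$\psi_r'(t_r)=0$. Hence $\sum|\psi_r|^2\le1+C\Delta^2$ on $\bT$, where $\Delta=\min_r|t-t_r|$. Also,
$|(1+t/t_r)/2|^2\le1-\Delta^2/4$. So for large $N$ the polynomials $q_r=\psi_r\cdot((1+t/t_r)/2)^N$ satisfy
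\[q_r(t_j)=\de_{rj},\qquad\sum_r|q_r|^2\le1\ \mbox{ on }\bT.\]
Let $D$ be their maximal degree. Define $J:L^2(\bT)\to L^2(\bR)^R$, on the Fourier side, by
\[(Jp)_r(\xi)=h(\xi)\,(q_rp)(t_re^{i\xi}).\]
This is a contraction. The components of $Jt^j$ are the transforms of functions supported in $[j,j+D+1]$.
Therefore $J$ maps $\cP_n$ into $L^2(0,n+D)^R$, and $J^*$ maps $L^2(D,n)^R$ into $\cP_n$. By translation
invariance, we may let $\bW_{n-D}$ act on $L^2(D,n)^R$.

For $t\in\bT$, let $\Omega_t=\{(r,\xi):t_re^{i\xi}=t\}$. Note that $d(\xi)\ge d(t)$ on $\Omega_t$. We regard
$f\in L^2(\bR)^R$ as a function $t\mapsto f(t)\in\ell^2(\Omega_t)$. Then $(Jp)(t)=p(t)\phi(t)$ and
$(J^*f)(t)=(f(t),\phi(t))$, where $\phi(t)$ has the coordinates $h(\xi)q_r(t)$. Multiplication by
$(g_1,\ldots,g_R)$ becomes a diagonal operator $G(t)$.

Let $t=t_re^{i\tht}$ with $|\tht|\le\xi_0$, and let $e\in\ell^2(\Omega_t)$ be the unit vector at $(r,\tht)$.
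Then $\|\phi(t)-e\|=O(|\tht|)$ and $G(t)=g_r(\tht)ee^*+G'(t)$, where $G'(t)$ is uniformly bounded, $G'(t)e=0$,
and $G'(t)$ involves only coordinates with $|\xi|\ge\xi_0$. Consequently,
\[|(G\phi,\phi)-a|\le CBd^{1-\ga},\qquad\|a\,\phi\phi^*-G+G'\|\le CBd^{1-\ga}.\]
For the remaining $t$ these estimates hold with $G'=0$, since all terms are bounded and $d\ge\xi_0$.
Integrating over $\bT$ we obtain, with $s=(1-\ga)/2$,
\begin{align*}
|(T_n(a)J^*f,J^*f')-(\bW_{n-D}f,f')|&\le CB\,\|d^sf\|\,\|d^sf'\|&&(f,f'\in L^2(D,n)^R),\\
|(\bW_{n+D}Jp,Jp')-(T_n(a)p,p')|&\le CB\,\|d^sp\|\,\|d^sp'\|&&(p,p'\in\cP_n).
\end{align*}
Now restrict $f$ and $f'$ to the spans of the first $k$ right and left singular vectors of $\bW_{n-D}$.
By Lemma \ref{Conc}, applied to each summand, the resulting $k\times k$ matrices of $JT_n(a)J^*$ and of
$\bW_{n-D}$ differ by at most $CB\la^{1-1/\ga}$ in norm. The smallest singular value of the second matrix is
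$\la$, and that of the first is at most $s_k(T_n(a))$. This proves (\ref{tr1}), and (\ref{tr2}) follows in the
same way from the other inequality. \epf

\section{The Model Operator}\label{S3}

In this section we fix one singularity and omit the subscript $r$. Let $\rho=\Ret\al$ and
\[m(\xi)=|\xi|^{-2\al}e^{-i\pi\be\,{\rm sign}\,\xi}.\]
The inverse Fourier transform of $m$ is $C^\pm|x|^{2\al-1}$ for $\pm x>0$. Thus $W_1(m)=K$, and a dilation
turns $W_L(m)$ into $L^{2\al}K$. We write $|A|=(A^*A)^{1/2}$.

\begin{lem}\label{Ell}
For every $\si<\rho$ sufficiently close to $\rho$ there is a constant $C$ such that
\[W_L(|\xi|^{-2\si})\le C\,|W_L(m)|^{\si/\rho}\qquad(L>0).\]
If $\Ret\be\notin\frac12+\bZ$, this is also true for $\si=\rho$.
\end{lem}

\pf By homogeneity we may take $L=1$. Put $[u]_s=\|\,|\xi|^s\hat u\|$ for $u\in L^2(0,1)$. We use a
classical substitution from the theory of Abel equations. Let $x=1/(1+e^{-y})$ and
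$w=dx/dy=(2\cosh(y/2))^{-2}$, and let $U:L^2(0,1)\to L^2(\bR)$ be the unitary operator
$(Uu)(y)=w^{1/2}u(x)$. Since $x-x'=2\sqrt{w(y)w(y')}\,\sinh((y-y')/2)$, we have
\[UKU^{-1}=w^\al{\mathcal M}w^\al,\]
where ${\mathcal M}$ is convolution by $\kappa(y)=C^\pm|2\sinh(y/2)|^{2\al-1}$ $(\pm y>0)$. For
$|\Ret z|<1/2-\rho$,
\[\int_0^\infty\Big(2\sinh\frac y2\Big)^{2\al-1}e^{zy}dy
=\frac{\Gamma(2\al)\Gamma(\frac12-\al-z)}{\Gamma(\frac12+\al-z)},\]
and the reflection formula gives
\[M(z):=\int_\bR\kappa(y)e^{zy}dy
=\frac1\pi\,\Gamma\Big(\frac12-\al-z\Big)\Gamma\Big(\frac12-\al+z\Big)\cos\pi(\be+z).\]
Let $0\le\tau<\min(\rho,1/2-\rho)$ and $\Ret\be\pm\tau\notin\frac12+\bZ$. Then $M$ has no zeros on the lines
$\Ret z=\pm\tau$, and by Stirling's formula
\begin{equation}\label{M}
|M(\pm\tau+i\eta)|\asymp(1+|\eta|)^{-2\rho}\qquad(\eta\in\bR).
\end{equation}
We prove the lemma for $\si=\rho-\tau$.

Let $0<s<1/2$. Applying the above with $(\al,\be,\tau)=(s,0,0)$, we get the first of the inequalities
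\begin{equation}\label{Sob}
[u]_{-s}\le C\|w^sUu\|_{H^{-s}},\qquad\|w^{-s}Uv\|_{H^s}\le C[v]_s,
\end{equation}
in which $H^s$ is the Sobolev space on $\bR$. The second follows by duality: for $\psi\in C_0^\infty(\bR)$,
\[|(w^{-s}Uv,\psi)|\le[v]_s\,[U^{-1}w^{-s}\psi]_{-s}\le C[v]_s\|\psi\|_{H^{-s}}.\]

Now let $s=\rho+\tau$ and $f=w^\al Uu$. Then $e^{\pm\tau y}f\in L^2$ and ${\mathcal M}f=w^{-\al}UKu$. The functions
$w^{\si-\al}/\cosh\tau y$ and $e^{\pm\tau y}w^{s-\al}$ are bounded together with their derivatives, so they
are multipliers on $H^{-\si}$ and $H^s$. Since $s+\si=2\rho$, (\ref{M}) and (\ref{Sob}) give
\begin{equation}\label{chain}
[u]_{-\si}\le C\sum_\pm\|e^{\pm\tau y}f\|_{H^{-\si}}\le C\sum_\pm\|e^{\pm\tau y}{\mathcal M}f\|_{H^s}
\le C\|w^{-s}UKu\|_{H^s}\le C[Ku]_s.
\end{equation}

It remains to estimate $[Ku]_s$. For $0<s'<\min(2\rho,1/2)$ and $\eta\ge1$, Lemma \ref{Trunc} with
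$g=m\hat u$ yields
\[[Ku]_{s'}\le C\eta^{s'}\|Ku\|+C\eta^{s'-2\rho}\|u\|.\]
This applies to $s'=s\pm\nu$ with a small $\nu>0$. For $j\ge0$, let $u_j$ be the component of $u$ in the
spectral subspace of $|K|/\|K\|$ for the interval $(2^{-2\rho(j+1)},2^{-2\rho j}]$, and put
$X_j=2^{-\si j}\|u_j\|$. Taking $\eta=2^j$ we get $[Ku_j]_{s\pm\nu}\le C2^{\pm\nu j}X_j$. Hence
\[[Ku]_s^2\le2\sum_{i\le j}[Ku_i]_{s+\nu}[Ku_j]_{s-\nu}\le C\sum_{i\le j}2^{-\nu(j-i)}X_iX_j
\le C\sum_jX_j^2\le C\,(|K|^{\si/\rho}u,u).\]
Together with (\ref{chain}), this is the assertion. \epf

\begin{cor}\label{Order}
We have $s_k(K)\asymp k^{-2\rho}$. Consequently, $\mu_k(n)\asymp(n/k)^\ga$ for $1\le k\le n$.
\end{cor}

\pf The upper bound for $s_k(K)$ follows from (\ref{split}). For $g=|\xi|^{-2\si}$, the function (\ref{tilde}) is bounded
below by a positive constant, so $k^{2\si}s_k(W_1(g))=s_k(W_k(g))\ge s_k(T_k(\tilde g))\ge c$. Lemma \ref{Ell} now
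gives the lower bound. Finally, $\mu_k(n)$ is at least the $k$th singular value of each summand and at
most the $\lceil k/R\rceil$th singular value of one of them. \epf

The next lemma is a version of a standard fact of relative perturbation theory; compare \cite{VS}
for Hermitian matrices.

\begin{lem}\label{Rel}
Let $A$ and $V$ be compact operators and $\la=s_k(A)>0$. If $0\le\kappa<1/2$ and
\[|(Vx,y)|\le\kappa\,\|(|A|+\la)^{1/2}x\|\,\|(|A^*|+\la)^{1/2}y\|\]
for all $x$ and $y$, then $(1-2\kappa)\la\le s_k(A+V)\le\la/(1-2\kappa)$.
\end{lem}

\pf With respect to the first $k$ right and left singular vectors of $A$, the operator $A+V$ has the matrix
$S^{1/2}(I+Z)S^{1/2}$ with $S\ge\la$ and $\|Z\|\le2\kappa$. The inverse of this matrix has norm at most
$1/(\la(1-2\kappa))$, which proves the lower bound. Splitting off the first $k-1$ singular vectors instead, we get
\[A+V=\begin{pmatrix}S^{1/2}(I+Z_{11})S^{1/2}&\la^{1/2}S^{1/2}Z_{12}\\
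\la^{1/2}Z_{21}S^{1/2}&A_2+\la Z_{22}\end{pmatrix},\qquad\|A_2\|=\la,\quad\|Z_{ij}\|\le2\kappa.\]
This differs from an operator of rank $k-1$ by the Schur complement
$A_2+\la Z_{22}-\la Z_{21}(I+Z_{11})^{-1}Z_{12}$, whose norm is at most $\la/(1-2\kappa)$. \epf

\section{General Fisher-Hartwig Symbols}\label{S4}

From now on $a$ is the symbol (\ref{FH}), and $m_r$ is the function $m$ with the parameters $\al_r,\be_r$.

\begin{thm}\label{Main}
Let $\om:(0,\infty)\to(0,\infty)$ be nondecreasing with $\om(x)/x$ nonincreasing. If
$\Ret\be_r\in\frac12+\bZ$ for some $r$, assume also that $\om(x)/x^\nu$ is nondecreasing for some
$\nu>0$. If $|b(t)-b(t_r)|\le\om(|t-t_r|)$ for all $r$ and almost all $t$, then
\[\left|\frac{s_k(T_n(a))}{\mu_k(n)}-1\right|\le C\,\om\Big(\frac kn\Big)\qquad(1\le k\le n).\]
In particular, {\rm(\ref{rate})} holds for all $\al_r$, $\be_r$, and $\de$ under consideration.
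\end{thm}

\pf Put $\eps=k/n$ and $\mu=\mu_k(n)\asymp\eps^{-\ga}$. By (\ref{upper}), $s_k(T_n(a))\le C\mu$, so we may
assume that $\om(\eps)$ is small. As $\om(\eps)\ge\om(1)\eps\ge\om(1)/n$, the number $\eps$ is then small and
$n$ is large. For $|\xi|\le\xi_0$ we have
\[a(t_re^{i\xi})=c_rm_r(\xi)\,\big(1+O(\om(|\xi|))\big).\]
Let $e_r(\xi)=a(t_re^{i\xi})-c_rm_r(\xi)$ for $|\xi|\le\eps$ and $e_r(\xi)=0$ otherwise. Put
$g_r=c_rm_r+e_r$ and $\bW_L=\bigoplus W_L(g_r)$. We claim that
\begin{equation}\label{claim}
s_k(\bW_L)=\mu\,\big(1+O(\om(\eps))\big)\qquad(L=n\pm D).
\end{equation}

Take $\si_r=\ga_r/2$ if $\Ret\be_r\notin\frac12+\bZ$. Otherwise take $\si_r$ as in Lemma \ref{Ell} with
$\ga_r-2\si_r\le\nu$. In both cases $|e_r(\xi)|\le C\om(\eps)\eps^{2\si_r-\ga_r}|\xi|^{-2\si_r}$. With
$A_r=W_L(c_rm_r)$ and $\vartheta=2\si_r/\ga_r\le1$, Lemma \ref{Ell} gives
\[W_L(|e_r|)\le C\om(\eps)\,(\eps^{-\ga_r})^{1-\vartheta}|A_r|^\vartheta\le C\om(\eps)\,(|A_r|+\eps^{-\ga}).\]
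The same is true with $A_r^*$ in place of $A_r$, because $\bar m_r$ has the parameters $\bar\al_r,-\bar\be_r$.
Moreover,
\[|(W_L(e_r)x,y)|^2\le(W_L(|e_r|)x,x)\,(W_L(|e_r|)y,y),\]
and $s_k(\bigoplus A_r)=\mu_k(L)=\mu(1+O(1/n))$. Thus Lemma \ref{Rel} applies to $A=\bigoplus A_r$ and
$V=\bigoplus W_L(e_r)$ with $\kappa=C\om(\eps)$. This proves (\ref{claim}).

Since $\om(|\xi|)\le|\xi|\,\om(\eps)/\eps$ for $|\xi|\ge\eps$, the hypotheses of Proposition \ref{Transfer} hold
with $B=C\om(\eps)/\eps$ and with $C_0$ independent of $\eps$. For $\la\asymp\mu$ we have
$B\la^{1-1/\ga}\le C\om(\eps)\mu$. From (\ref{claim}) and (\ref{tr1}) we therefore get
$s_k(T_n(a))\ge\mu(1-C\om(\eps))$. In particular $s_k(T_n(a))\asymp\mu$, and now (\ref{claim}) and (\ref{tr2}) give
$s_k(T_n(a))\le\mu(1+C\om(\eps))$. \epf

We do not know whether the additional assumption on $\om$ in the case $\Ret\be_r\in\frac12+\bZ$ is
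needed. It is satisfied on the whole H\"older scale, where the theorem cannot be improved.

\begin{prop}\label{Sharp}
Let $0<\ga<1$ and $0<\de\le1$. There is a positive symbol $a(t)=|t-1|^{-\ga}b(t)$ with
$b(t)=1+O(|t-1|^\de)$ such that
\[\left|\frac{s_k(T_n(a))}{\mu_k(n)}-1\right|\ge c\left(\frac kn\right)^\de\qquad(1\le k\le n).\]
\end{prop}

\pf Let $m=|\xi|^{-\ga}$ and $\eps=k/n$. By (\ref{tilde}), $\inf\tilde m>0$ and
$\tilde m(e^{i\tht})=m(\tht)(1+O(\tht^2))$ for $|\tht|\le\pi$.

If $\de\ge\ga$, the function $\Phi(x)=x-c_0x^{1-\de/\ga}$ is increasing and concave on $(0,\infty)$, and
$a=\Phi(\tilde m)$ is positive for small $c_0>0$. Jensen's inequality gives
$(T_n(a)p,p)\le\Phi((T_n(\tilde m)p,p))$ for unit vectors $p$. By the minimax principle, and because
$T_n(\tilde m)$ is a compression of $W_n(m)$,
\[s_k(T_n(a))\le\Phi(s_k(T_n(\tilde m)))\le\Phi(\mu_k(n))\le\mu_k(n)(1-c\,\eps^\de).\]

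If $\de<\ga$, let $a=\tilde m+Nd^{\de-\ga}$. The number $s_k(T_n(\tilde m))$ is at least $\inf\tilde m$ and, by
Theorem \ref{Main}, at least $\mu_k(n)(1-C\eps)$. Hence it is at least $c\,\eps^{-\ga}$. For unit vectors $p$ in the span of
the first $k$ eigenvectors of $T_n(\tilde m)$, Jensen's inequality and Lemma \ref{Conc} give
\[\int d^{\de-\ga}|p|^2\ge\Big(\int d^{1-\ga}|p|^2\Big)^{(\de-\ga)/(1-\ga)}\ge c\,\eps^{\de-\ga}.\]
So $s_k(T_n(a))\ge\mu_k(n)(1-C\eps+cN\eps^\de)$ with $C$ and $c$ independent of $N$. Choose $N$ large. \epf

To dispense with smoothness we use the Avram-Parter theorem in the form due to Tyrtyshnikov and
Zamarashkin \cite{TZ}: if $f\in L^1(\bT)$, then $\frac1n\sum_kF(s_k(T_n(f)))\to\int F(|f|)$ for every
continuous $F$ with compact support. Let $f^*$ be the decreasing rearrangement of $|f|$ on $(0,1]$. It follows that
\begin{equation}\label{AP}
s_k(T_n(f))\to f^*(x)\quad\mbox{as}\quad n\to\infty,\ k/n\to x
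\end{equation}
for every point $x\in(0,1)$ at which $f^*$ is continuous. Put
\[\Lambda_r=\frac1\pi\,|c_r|^{1/\ga_r}\cosh\frac{\pi\,{\rm Im}\,\be_r}{\ga_r},\qquad
\Lambda=\sum_{\ga_r=\ga}\Lambda_r.\]
The following Weyl type formula is of a kind well known from the work of Birman and Solomyak. Here it
has a short proof.

\begin{lem}\label{Weyl}
We have $\mu_k(n)\sim(\Lambda n/k)^\ga$ as $k\to\infty$ and $k/n\to0$.
\end{lem}

\pf For $f=c_r|t-t_r|^{-2\al_r}\varphi_{\be_r,t_r}$, the normalized measure of $\{|f|>\la\}$ is
$\sim\Lambda_r\la^{-1/\ga_r}$ as $\la\to\infty$. Thus $f^*(x)\sim(\Lambda_r/x)^{\ga_r}$ as $x\to0$. Let $x$ be a small
point of continuity of $f^*$ and take $n=\lceil k/x\rceil$. By Theorem \ref{Main} and (\ref{AP}), all limit points
of $k^{\ga_r}s_k(c_rK_r)$ are $x^{\ga_r}f^*(x)(1+O(x))$. Hence $s_k(c_rK_r)\sim(\Lambda_r/k)^{\ga_r}$.

Now let $k\to\infty$ and $k/n\to0$. For fixed $y>0$, the number of singular values of $c_rn^{2\al_r}K_r$ that exceed
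$(yn/k)^\ga$ is $\sim\Lambda_rk/y$ if $\ga_r=\ga$, and it is $O(n(k/n)^{\ga/\ga_r})=o(k)$ if $\ga_r<\ga$.
The total is $\sim\Lambda k/y$, which implies the assertion. \epf

\begin{thm}\label{Leb}
For every symbol {\rm(\ref{FH})} we have $s_k(T_n(a))\sim\mu_k(n)$ as $k/n\to0$. In particular,
{\rm(\ref{conj})} holds.
\end{thm}

\pf Let $a^0$ be the symbol (\ref{FH}) with $b$ replaced by $b^0=\sum b(t_r)\ell_r$. Theorem \ref{Main} applies to
$a^0$, with the same numbers $\mu_k(n)$. Put $e=a-a^0$. For every $\eta>0$, the set $\{|e|>\la\}$ is contained in
\[\{d^\ga<C\eta/\la\}\cup\{d^\ga<C/\la,\ |b-b^0|>\eta\}.\]
As the $t_r$ are Lebesgue points, it follows that its measure is $o(\la^{-1/\ga})$ as $\la\to\infty$. Hence
$\int_{|e|>\la}|e|=o(\la^{1-1/\ga})$. Taking for $\la$ in (\ref{split}) a small multiple of $(n/j)^\ga$, we get
\[s_j(T_n(e))=o((n/j)^\ga)\quad\mbox{as}\quad j/n\to0.\]
By passing to subsequences we may assume that $k$ is constant or that $k\to\infty$. In the first case the
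estimate for $j=1$ suffices. In the second case let $j=\lceil\tau k\rceil$ with $0<\tau<1$. Then
\[s_{k+j}(T_n(a^0))-s_j(T_n(e))\le s_k(T_n(a))\le s_{k-j}(T_n(a^0))+s_j(T_n(e)).\]
By Lemma \ref{Weyl}, the limit points of $s_k(T_n(a))/\mu_k(n)$ lie between $(1+\tau)^{-\ga}$ and
$(1-\tau)^{-\ga}$. Let $\tau\to0$. \epf

\section{Unitarily Invariant Norms}\label{S5}

Let $N_n={\rm diag}\,(\nu_1,\ldots,\nu_n)$, where $\nu_k=\mu_k(n)$ for $k\le\sqrt n$ and $\nu_k=a^*(k/n)$ for
$k>\sqrt n$.

\begin{thm}\label{UI}
For every symbol {\rm(\ref{FH})} we have $\Psi(T_n(a))\sim\Psi(N_n)$ as $n\to\infty$, uniformly over all unitarily
invariant norms $\Psi$ on the $n\times n$ matrices.
\end{thm}

\pf Write $s_k=s_k(T_n(a))$. The measure estimates in the last two proofs show that
$a^*(x)\sim(\Lambda/x)^\ga$ as $x\to0$. So Lemma \ref{Weyl} and Theorem \ref{Leb} give $\nu_k\sim s_k$ as
$k/n\to0$. Given $\eta>0$, fix $x>0$ such that $|\nu_k-s_k|\le\eta s_k$ and $s_k\ge c(n/k)^\ga$ for $k\le xn$.
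Put $z_k=|\nu_k-s_k|$ for $k>xn$ and $z_k=0$ otherwise. The $z_k$ are bounded by (\ref{upper}), and
$\sum z_k=o(n)$ by (\ref{AP}) and dominated convergence. Thus, uniformly in $j\le n$, the sum of the $j$ largest $z_k$ is at most
\[\min(Cj,o(n))\le o(1)\,j^{1-\ga}n^\ga\le o(1)\,(s_1+\ldots+s_j).\]
By Ky Fan's dominance theorem \cite[Theorem IV.2.2]{Bh}, inequalities between these partial sums
carry over to every $\Psi$. Hence $\Psi({\rm diag}\,z_k)\le o(1)\Psi(T_n(a))$, and so
$|\Psi(N_n)-\Psi(T_n(a))|\le(\eta+o(1))\Psi(T_n(a))$ with $o(1)$ independent of $\Psi$. \epf

\begin{cor}\label{Schatten}
For $1\le p<\infty$, the Schatten norms satisfy
\[\|T_n(a)\|_p^p\sim\begin{cases}n\int|a|^p&\mbox{if }p\ga<1,\\ \Lambda\,n\log n&\mbox{if }p\ga=1,\\
n^{p\ga}\sum_{\ga_r=\ga}|c_r|^p\,\|K_r\|_p^p&\mbox{if }p\ga>1.\end{cases}\]
\end{cor}

\pf We have $\nu_k\le C(n/k)^\ga$. If $p\ga<1$, the terms with $k\le\sqrt n$ contribute $o(n)$ to
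$\sum\nu_k^p$, and the others form a Riemann sum for $n\int_0^1(a^*)^p$. If $p\ga=1$, use that
$\nu_k^p\sim\Lambda n/k$ as $k\to\infty$ and $k/n\to0$. If $p\ga>1$, apply dominated convergence to
$\sum(\nu_k/n^\ga)^p$. \epf

\section{The Second Term}\label{S6}

Suppose now that $b$ is differentiable at $t_1,\ldots,t_R$. Then there are numbers $\kappa_r$ such that
\[a(t_re^{i\xi})=c_rm_r(\xi)\,(1+\kappa_r\xi+o(\xi))\quad\mbox{as}\quad\xi\to0.\]
Let $M_0$ be the set of the $r$ at which the maximum in (\ref{conj}) is attained. For each $r\in M_0$ choose an
orthonormal basis of the eigenspace of $|K_r|$ for the eigenvalue $\|K_r\|$. List all these functions as
$u_1,\ldots,u_q$. If $u_i$ belongs to $r=r(i)$, put
\[v_i=K_ru_i/\|K_r\|,\qquad\zeta_i=c_rn^{2\al_r}/|c_rn^{2\al_r}|.\]

\begin{lem}\label{AC}
The functions $u_i$ and $v_i$ lie in the space $W^{1,1}$ of absolutely continuous functions on $[0,1]$.
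\end{lem}

\pf Write $K_r=A+B$, where $B$ has a smooth convolution kernel and the convolution kernel $\psi$ of $A$ is small
in $L^1(-1,1)$. Since $(Af)'=Af'+f(0)\psi(x)-f(1)\psi(x-1)$, the operator $A$, and likewise $A^*$, has small
norm on both $L^2$ and $W^{1,1}$. The right sides of the system
\[\|K_r\|v_i-Au_i=Bu_i,\qquad\|K_r\|u_i-A^*v_i=B^*v_i\]
are smooth, and the Neumann series for its solution converges in both spaces. \epf

Define a $q\times q$ matrix $Z_n=(Z_{ij})$ as follows. If $r(i)=r(j)=r$, let
\[Z_{ij}=\frac{\kappa_r}{\|K_r\|}\int_\bR\xi\,m_r(\xi)\,\hat u_i(\xi)\,\overline{\hat v_j(\xi)}\,\frac{d\xi}{2\pi}.\]
If $r(i)\ne r(j)$, let $z=t_{r(j)}/t_{r(i)}$ and
\[Z_{ij}=\frac{\langle u_i,u_j\rangle_z+\zeta_i\bar\zeta_j\langle v_i,v_j\rangle_z}{2},\qquad
\langle u,v\rangle_z:=\frac{u(0)\overline{v(0)}-z^nu(1)\overline{v(1)}}{1-z}.\]

\begin{thm}\label{Second}
If $\la_n$ is the largest eigenvalue of $(Z_n+Z_n^*)/2$, then
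\[\|T_n(a)\|=\mu_1(n)\left(1+\frac{\la_n}{n}+o\Big(\frac1n\Big)\right).\]
\end{thm}

\pf Let $T=T_n(a)$ and $\mu=\mu_1(n)$. For large $n$ we have $\mu=|c_r|\,\|K_r\|\,n^\ga$ for all $r\in M_0$. Define isometries
$S_r:\cP_n\to L^2(0,1)$ by $S_rp=\sqrt n\sum_lp_lt_r^l\chi_{(l/n,(l+1)/n)}$. Then $Q=S_rS_r^*$ is the projection onto
the step functions. For $a_r(t)=c_r\tilde m_r(t/t_r)$, (\ref{tilde}) gives
\[T_n(a_r)=c_rn^{2\al_r}S_r^*K_rS_r,\qquad a_r(t_re^{i\xi})=c_rm_r(\xi)(1+O(\xi^2))\quad(|\xi|\le\pi).\]
With $r=r(i)$, put $x_i=S_r^*u_i$ and $y_i=\zeta_iS_r^*v_i$. By Lemma \ref{AC} and summation by parts,
\begin{equation}\label{pt}
|x_i(t)|+|y_i(t)|\le\frac{C\sqrt n}{1+n|t-t_r|}.
\end{equation}

We first show that $x_i,y_i$ are approximate singular vectors. We have
\[T_n(a_r)x_i-\mu y_i=-c_rn^{2\al_r}S_r^*K_r(I-Q)u_i.\]
The function $(I-Q)u_i$ is $o(1)$ in $L^\infty$ and $O(1/n)$ in $L^1$, hence $o(n^{-1/2})$ in $L^2$.
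By the continuity of translation in $L^1$, the norm of $K_r(I-Q)$ on $L^1$ tends to zero, and so $K_r(I-Q)u_i$ is $o(1/n)$
in $L^1$. The functions $S_ry_j$ are uniformly bounded. Therefore, for all $i$ and $j$,
\begin{equation}\label{qm}
\|T_n(a_r)x_i-\mu y_i\|=o(\mu/\sqrt n),\qquad(T_n(a_r)x_i,y_j)=\mu\,(y_i,y_j)+o(\mu/n).
\end{equation}
The same relations hold for $T_n(a_r)^*$ with $x$ and $y$ interchanged. By (\ref{pt}), the function $g=(a-a_r)x_i$ satisfies
$|g|\le Cn^{-1/2}d^{-\ga}$. The Cauchy-Schwarz inequality and (\ref{upper}) give
$\|Pg\|^2\le\|g\|_1\|T_n(|g|)\|\le Cn^{\ga-1}$. Arguing in the same way for the adjoint, we obtain
\begin{equation}\label{res}
\|Tx_i-\mu y_i\|+\|T^*y_i-\mu x_i\|=o(\mu/\sqrt n).
\end{equation}

Next we show that
\begin{equation}\label{E}
E_{ij}:=(Tx_i,y_j)-\frac\mu2\big((x_i,x_j)+(y_i,y_j)\big)=\frac\mu n\,(Z_{ij}+o(1)).
\end{equation}
Let $r(i)=r(j)=r$. By (\ref{qm}) and its adjoint version, $E_{ij}=\int(a-a_r)x_i\bar y_j+o(\mu/n)$. The complement of a fixed
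neighborhood of $t_r$ contributes $O(1/n)$. Near $t_r$ substitute $t=t_re^{i\xi/n}$. Then
$n^{-1/2}x_i(t)\to\hat u_i(\xi)$ and $n^{-1/2}\bar\zeta_jy_j(t)\to\hat v_j(\xi)$, and (\ref{E}) follows by dominated
convergence with the majorant $C|\xi|^{1-\ga}(1+|\xi|)^{-2}$.

Let $r=r(i)$ differ from $r'=r(j)$. The function $a-a_r-a_{r'}$ is integrable, and it is bounded near $t_r$ and $t_{r'}$. By
(\ref{pt}) it contributes $O(n^{-1}\log n)$ to $(Tx_i,y_j)$. Thus (\ref{qm}) and its adjoint version give
\[E_{ij}=\frac\mu2\big((x_i,x_j)+(y_i,y_j)\big)+o(\mu/n).\]
For smooth $u$ and $v$, two summations by parts show that $n(S_r^*u,S_{r'}^*v)=\langle u,v\rangle_z+o(1)$.
One summation by parts shows that both forms are bounded on $W^{1,1}$ uniformly in $n$, so the relation
extends to $W^{1,1}$. This completes the proof of (\ref{E}).

Finally, consider
\[H=\frac1\mu\begin{pmatrix}0&T^*\\T&0\end{pmatrix}-I,\qquad w_i=\frac1{\sqrt2}\begin{pmatrix}x_i\\y_i\end{pmatrix}.\]
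The largest eigenvalue of $H$ is $\|T\|/\mu-1$. By Theorem \ref{Leb}, the $q$ largest eigenvalues of $H$ tend to zero
and the others stay below $-c$. Let $\Pi$ be the spectral projection for the former. By (\ref{res}),
$\|Hw_i\|=o(n^{-1/2})$, and hence $\|w_i-\Pi w_i\|=o(n^{-1/2})$. Therefore
\[(H\Pi w_i,\Pi w_j)=(Hw_i,w_j)+o(1/n)=\frac{E_{ij}+\overline{E_{ji}}}{2\mu}+o(1/n).\]
The vectors $\Pi w_i$ have a Gram matrix tending to $I$, so they form a basis of the range of $\Pi$. Since $Z_n$ is
bounded, (\ref{E}) shows that the $q$ largest eigenvalues of $nH$ differ by $o(1)$ from the eigenvalues of
$(Z_n+Z_n^*)/2$. \epf

For spectral densities, the singular vectors can be eliminated from the answer.

\begin{cor}\label{Pos}
Suppose in addition that $\al_r$ is real, $\be_r=0$, and $b(t_r)>0$ for all $r$. Write $t_r=e^{i\tht_r}$, and let
$\Delta_n$ be the largest eigenvalue of the matrix with zero diagonal and with the off-diagonal entries
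\[\frac{\sin(n(\tht_r-\tht_j)/2)}{\sin((\tht_r-\tht_j)/2)}\qquad(r,j\in M_0,\ r\ne j).\]
Then $\|T_n(a)\|=\mu_1(n)\,(1+\ga\Delta_n/n+o(1/n))$.
\end{cor}

\pf All $K_r$ with $r\in M_0$ are the same positive operator $K$, with the positive kernel
$\psi(x-y)=C^+|x-y|^{\ga-1}$. By Jentzsch's theorem, its largest eigenvalue $\la$ is simple and has a positive normalized
eigenfunction $u$, and hence $u(1-x)=u(x)$. Thus $u_i=v_i=u$ and $\zeta_i=1$. The diagonal of $Z_n$ vanishes because
$|\hat u|$ is even, and the other entries are $u(1)^2(1-z^n)/(1-z)$. Conjugation by a diagonal unitary matrix turns
$Z_n$ into $u(1)^2$ times the matrix in the statement.

It remains to show that $u(1)^2=\ga$, which we do by a dilation argument of Rellich-Pohozaev type. The function
$F(y)=\int_0^1\psi(y-x)u(x)\,dx$ is continuous on $\bR$ and equals $\la u$ on $[0,1]$. For $0<\tau<1$ and $0<x<1$,
\[\la u(\tau x)=\tau^\ga\int_0^{1/\tau}\psi(x-y)u(\tau y)\,dy.\]
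Multiplying by $u(x)$ and integrating, we get
\[(\tau^{-\ga}-1)\,\la\int_0^1u(\tau x)u(x)\,dx=\int_1^{1/\tau}F(y)u(\tau y)\,dy.\]
Divide by $1/\tau-1$ and let $\tau\to1$. The result is $\ga\la=\la u(1)^2$. \epf

\end{document}
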